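\documentclass[12pt]{amsart}
\usepackage{amssymb,a4wide}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\Po}{\mathsf P}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Rng}{\operatorname{Rng}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}

\title[Boundary values in ranges of truncated Toeplitz operators]
{Boundary values in ranges of truncated Toeplitz operators: arbitrary inner functions, symbols and derivatives}
\author{Claude}
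\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For the model space of a Blaschke product, Hartmann and Ross determined when all functions in the range of a bounded co-analytic truncated Toeplitz operator have a non-tangential limit at a given point. We solve this problem for every inner function, every symbol in $L^2$, and derivatives of every order. For co-analytic symbols their series criterion remains valid in a suitable basis. Other symbols require an additional growth condition, and in order zero we determine exactly when it is redundant. For symbols $\ol h$ with $h$ outer and $\log|h|\in\BMO$, we also give a criterion involving only the size of $h$ on a level set of the inner function. It comes from a two-sided estimate which holds for this class of functions and for no other.
\end{abstract}

\maketitle

\section{Introduction}

Let $I$ be a non-constant inner function on the unit disk $\D$, with zeros $\{\lambda_n\}$ and singular measure $\mu$. We write $K_I=H^2\ominus IH^2$ for its model space and $P_I$ for the orthogonal projection of $L^2=L^2(\T,m)$ onto $K_I$, where $m$ is normalized Lebesgue measure. The reproducing kernels of $H^2$ and $K_I$ are $k_\lambda=(1-\ol\lambda z)^{-1}$ and $k^I_\lambda=(1-\ol{I(\lambda)}I)k_\lambda$.

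Fix $\zeta\in\T$ and an integer $N\ge0$. An analytic function $F$ on $\D$ \emph{has an $N$-jet} at $\zeta$ if $F,F',\dots,F^{(N)}$ have finite non-tangential limits there. The subject begins with the following result.

\begin{theorem}[\cite{AC70}]
Every $f\in K_I$ has an $N$-jet at $\zeta$ if and only if
\[
\sum_n\frac{1-|\lambda_n|^2}{|\zeta-\lambda_n|^{2N+2}}+\int_\T\frac{d\mu(\xi)}{|\zeta-\xi|^{2N+2}}<\infty .
\]
For $N=0$ this says that $I$ has an angular derivative at $\zeta$ in the sense of Carath\'eodory.
\end{theorem}

Hartmann and Ross asked how this changes after one applies a truncated Toeplitz operator $A_\vp f=P_I(\vp f)$. Their answer uses the Takenaka--Malmquist--Walsh basis
\[
\gamma_n=\sqrt{1-|\lambda_n|^2}\,k_{\lambda_n}\prod_{j<n}\frac{z-\lambda_j}{1-\ol{\lambda_j}z}.
\]

\begin{theorem}[\cite{HR12}]\label{HR}
Suppose that $I$ is a Blaschke product, $h\in H^2$, and $A_{\ol h}$ is bounded. All functions in $\Rng A_{\ol h}$ have finite non-tangential limits at $\zeta$ exactly when $\sum_n|(A_{\ol h}\gamma_n)(\zeta)|^2<\infty$.
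\end{theorem}

They left two questions open \cite[Section 6]{HR12}: the case of a singular factor, where it is not clear which basis should replace $\{\gamma_n\}$, and the case of derivatives. Garcia and Ross \cite[Question 8]{GR13} asked for an extension to all inner functions and all symbols in $L^2$. We answer these questions here.

No boundedness will be assumed. For $\vp\in L^2$ and $f\in K_I$ put
\begin{equation}\label{defA}
(A_\vp f)(\lambda)=\int_\T\vp f\,\ol{k^I_\lambda}\,dm,\qquad \Rng A_\vp=\{A_\vp f:f\in K_I\}.
\end{equation}
This is the usual definition when the operator is bounded. For $\vp=\ol h$ it gives the functions $f_h$ of \cite[Section 5]{HR12}. Let $S^*$ be the backward shift, and set
\[
Q_\lambda u=\frac{u-u(\lambda)}{z-\lambda},\qquad
\cD=\{\text{polynomials}\}+(z-\zeta)^{N+1}H^2 .
\]
For $N=0$, $\cD$ is the local Dirichlet space at $\zeta$ \cite{RS91}; see \cite{LGR21} for higher orders. We call an orthonormal basis $\{e_n\}$ of $K_I$ \emph{adapted} if its linear span $\cE$ satisfies
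\[
S^*\cE\subset\cE\subset\cD .
\]
The basis $\{\gamma_n\}$ is adapted when $I$ is a Blaschke product. Proposition \ref{bases} constructs an adapted basis for every $I$, independent of $N$ and of the symbol.

\begin{theorem}\label{T1}
Let $I$ be inner, $h\in H^2$, and $\{e_n\}$ an adapted basis. Then each $A_{\ol h}e_n$ has an $N$-jet at $\zeta$, and the following are equivalent:
\begin{enumerate}
\item Every function in $\Rng A_{\ol h}$ has an $N$-jet at $\zeta$.
\item There is a sequence in $\D$ tending to $\zeta$, possibly tangentially, along which $F^{(N)}$ is bounded for each $F\in\Rng A_{\ol h}$.
\item $h\in(z-\zeta)^{N+1}H^2+IH^2$.
\item $\sum_n|(A_{\ol h}e_n)^{(N)}(\zeta)|^2<\infty$.
\item The single function $A_{\ol h}S^*I$ belongs to $\cD$.
\end{enumerate}
\end{theorem}

Every truncated Toeplitz operator has a symbol $\psi+\ol h$ with $\psi,h\in K_I$. If $\psi$ is a multiple of $k^I_0$, the operator has a co-analytic symbol and Theorem \ref{T1} applies. The next theorem covers all other cases.

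\begin{theorem}\label{T2}
Let $\vp=\psi+\ol h$, where $\psi,h\in K_I$ and $\psi\notin\mathbb Ck^I_0$. Every function in $\Rng A_\vp$ has an $N$-jet at $\zeta$ if and only if the following three conditions hold.
\begin{enumerate}
\item[(a)] $I$ and $\psi$ have $N$-jets at $\zeta$. Let $p$ and $q$ be their respective Taylor polynomials of order $N$ at $\zeta$.
\item[(b)] $I\ol h+qI-p\psi\in\cD$.
\item[(c)] In each Stolz angle at $\zeta$, the function
\[
R_\lambda=(\psi(\lambda)-q(\lambda))\,Q_\lambda I-(I(\lambda)-p(\lambda))\,Q_\lambda\psi
\]
satisfies $\|R_\lambda\|=O(|\lambda-\zeta|^N)$.
\end{enumerate}
Moreover, let $\{e_n\}$ be adapted. Then \textup{(a)} holds if and only if every $A_\vp e_n$ has an $N$-jet at $\zeta$. In that case \textup{(b)} is equivalent to
\begin{equation}\label{series}
\sum_n\sum_{j=0}^N|(A_\vp e_n)^{(j)}(\zeta)|^2<\infty .
\end{equation}
\end{theorem}

In particular, at a point where $I$ has no non-tangential limit, only co-analytic operators can produce boundary values on their whole range. Condition (c) is invisible to the series, and it cannot be omitted. In Section \ref{S5} we show that the criterion of Theorem \ref{HR} is valid for all bounded truncated Toeplitz operators precisely when $I$ has either no non-tangential limit or an angular derivative at $\zeta$.

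The terms of these series involve cancellation, and one would like a criterion that depends only on moduli, as that of Ahern and Clark does. Hartmann and Ross found one for interpolating Blaschke products. We obtain one for all inner functions by restricting $h$ instead. Let $\Gamma(\xi)=\{z\in\D:|\xi-z|<2(1-|z|)\}$, fix $\eps\in(0,1)$, and define
\[
M_Ig(\xi)=\sup\{|g(z)|:z\in\Gamma(\xi),\ |I(z)|<\eps\},\qquad \xi\in\T,
\]
with $\sup\emptyset=0$.

\begin{theorem}\label{T3}
Let $I$ be inner and $h\in H^2$. If
\begin{equation}\label{level}
M_I\Big(\frac{h}{(\zeta-z)^{N+1}}\Big)\in L^2,
\end{equation}
then every function in $\Rng A_{\ol h}$ has an $N$-jet at $\zeta$. The converse holds whenever $h$ is outer and $\log|h|\in\BMO$.
\end{theorem}

This rests on the estimate $\|P_Ig\|\asymp\|M_Ig\|$, which holds uniformly in $I$ if and only if $g$ is outer and $\log|g|\in\BMO$ (Theorem \ref{est}). Section \ref{S4} turns \eqref{level} into conditions on the zeros and the singular measure. Among other things, it settles the symbols $h=(1-\ol\zeta z)^\alpha$ for all $\alpha>-1/2$, all $N$ and all $I$.

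Let us indicate what is taken from earlier work. For $N=0$ and bounded $A_{\ol h}$, the equivalence of (1) and (3) in Theorem \ref{T1} is in \cite{HR12}. The equivalence of (1)--(3) in general follows the resolvent method of \cite{AC70}. Fricain, Hartmann and Ross \cite{FHR18} put that method in an abstract form, for all $N$, and used it to treat $T_{\ol h}H^2$. The new conditions in Theorem \ref{T1} are (4) and (5). Versions of the Ahern--Clark theorem for de Branges--Rovnyak spaces and for larger approach regions are in \cite{FM08,LM26}. The upper bound for $\|P_Ig\|$ is a standard use of Carleson's contour construction. Level sets play a related role in Cohn's maximal theorem for functions belonging to $K_I$ \cite{Co88}, and in Dyakonov's work on smoothness of Hankel transforms \cite{Dy94}. We have not found the lower bound, or the description of its range of validity, in the literature.

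\section{Preliminaries}

By Cauchy's estimates and Taylor's formula, $F$ has an $N$-jet at $\zeta$ if and only if $F(\lambda)=p(\lambda)+o(|\lambda-\zeta|^N)$ in every Stolz angle, for some polynomial $p$ of degree at most $N$. Products of such functions have $N$-jets. So do quotients, if the limit of the denominator is not zero.

We use the conjugation $Cf=I\ol{zf}$, an antilinear isometric involution of $K_I$. It satisfies \cite{Sa07}
\[
CA_zC=A_z^*=S^*|K_I,\qquad Ck^I_\lambda=Q_\lambda I .
\]
Let $P_+$ be the Riesz projection. For $u\in H^2$ we have $Q_\lambda u=P_+(u/(z-\lambda))=S^*(\Id-\lambda S^*)^{-1}u$, so $Q_\lambda K_I\subset K_I$. Since $f\ol g=Cg\,\ol{Cf}$ on $\T$, definition \eqref{defA} can be written as
\begin{equation}\label{two}
(A_\vp f)(\lambda)=\langle f,\ol\vp k^I_\lambda\rangle=\langle\vp\,Q_\lambda I,Cf\rangle .
\end{equation}
Hence symbols in $IH^2+\ol{IH^2}$ give the zero operator, which justifies the normalization $\psi,h\in K_I$. For $h\in H^2$ and $f\in K_I$ we get
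\begin{equation}\label{co1}
(A_{\ol h}f)(\lambda)=\langle f,hk_\lambda\rangle=\langle Q_\lambda(zf),h\rangle .
\end{equation}
If also $h\in K_I$, then $A_{\ol h}f=A_{\ol{Cf}}\,Ch$. Therefore
\begin{equation}\label{co2}
(A_{\ol h}f)(\lambda)=\langle Q_\lambda(zCh),Cf\rangle,\qquad A_{\ol h}S^*I=Ch .
\end{equation}

The following facts about $\cD$ are essentially known; compare \cite{Sa97,LGR21}.

\begin{lemma}\label{LD}
Let $u\in H^2$.
\begin{enumerate}
\item $u\in\cD\iff zu\in\cD\iff S^*u\in\cD$.
\item $\cD=(\Id-\zeta S^*)^{N+1}H^2$ and $\cD\cap K_I=(\Id-\zeta S^*)^{N+1}K_I$.
\item If $u\in\cD$, the derivatives of $\lambda\mapsto Q_\lambda u$ of order at most $N$ converge in norm as $\lambda\to\zeta$ non-tangentially.
\end{enumerate}
\end{lemma}

\begin{proof}
The space $\cD$ is stable under multiplication by polynomials, and $1=az+b(z-\zeta)^{N+1}$ for suitable polynomials $a,b$. Together with $zS^*u=u-u(0)$, this gives (1).

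By (1), $S^*\cD=\cD$. Polynomials of degree at most $N$ are annihilated by $S^{*(N+1)}$, so
\[
\cD=S^{*(N+1)}\big((z-\zeta)^{N+1}H^2\big)=(\Id-\zeta S^*)^{N+1}H^2 .
\]
The operator $\Id-\zeta S^*$ is injective and commutes with the Toeplitz operator $T_{\ol I}$, whose kernel is $K_I$. This proves (2).

For (3), write $u=(\Id-\zeta S^*)^{N+1}v$. Then
\[
\partial_\lambda^jQ_\lambda u=j!\,P_+\Big(\frac{(1-\zeta\ol z)^{N+1}}{(z-\lambda)^{j+1}}\,v\Big).
\]
For $z\in\T$ and $\lambda$ in a Stolz angle we have $|z-\zeta|\lesssim|z-\lambda|$, so dominated convergence applies when $j\le N$.
\end{proof}

\begin{proposition}\label{bases}
Let $a=\exp(-(1-\ol\zeta z)^{-1/2})$. Gram--Schmidt orthonormalization of the functions $f_k=CP_I(z^ka)$, $k\ge0$, yields a basis of $K_I$ which is adapted for every $N$. If $I$ is a Blaschke product, then $\{\gamma_n\}$ is adapted for every $N$ and every $\zeta$.
\end{proposition}

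\begin{proof}
Since $a$ is outer, the $f_k$ span a dense subspace of $K_I$. Also $S^*f_k=f_{k+1}$. The function $a_N=a/(1-\ol\zeta z)^{N+1}$ is bounded, and
\[
f_k=(\Id-\zeta S^*)^{N+1}CP_I(z^ka_N)\in\cD .
\]
For the second assertion, $\gamma_1,\dots,\gamma_n$ span the model space of a finite Blaschke product. That space is $S^*$-invariant, and its elements are analytic across $\T$.
\end{proof}

Finally, we list three classical facts from \cite{Ga07}. We write $\Po[u]$ for the Poisson integral of $u$.

\begin{enumerate}
\item[(F1)] (Theorem VIII.5.1.) Given $\eps\in(0,1)$, there is $\eps'>0$ with the following property. For every inner $I$ there is $\chi\in C^\infty(\D)$ such that $0\le\chi\le1$, $\chi=1$ where $|I|\ge\eps$, and $\chi=0$ where $|I|<\eps'$. Moreover $|\ol\partial\chi|\,dA$ is a Carleson measure whose norm is bounded in terms of $\eps$ alone.
\item[(F2)] If $\sigma$ is a Carleson measure and $U\ge0$ is lower semicontinuous on $\D$, then $\int U\,d\sigma\lesssim\int_\T\sup_{\Gamma(\xi)}U\,dm(\xi)$. The constant depends only on the Carleson norm of $\sigma$.
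\item[(F3)] (Chapter VI.) For $s=1$ and for $s=2$, the $\BMO$ seminorm of $b$ is comparable to $\sup_{z\in\D}\Po\big[|b-\Po[b](z)|^s\big](z)^{1/s}$.
\end{enumerate}

The \emph{shadow} of a set $E\subset\D$ is $\{\xi\in\T:\Gamma(\xi)\cap E\ne\emptyset\}$. The shadow of a point $z$ has measure comparable to $1-|z|$.

\section{The main results}

\begin{proof}[Proof of Theorem \ref{T1}]
Each $A_{\ol h}e_n$ has an $N$-jet, by \eqref{co1} and Lemma \ref{LD}. All five conditions depend only on $P_Ih$, so we assume $h\in K_I$. Put $x_\lambda=P_I(z^Nh\,k_\lambda^{N+1})$. Then
\begin{equation}\label{res}
(A_{\ol h}f)^{(N)}(\lambda)=N!\,\langle f,x_\lambda\rangle,\qquad
(\Id-\ol\lambda A_z)^{N+1}x_\lambda=A_z^Nh .
\end{equation}

Condition (3) says that $h\in(\Id-\ol\zeta A_z)^{N+1}K_I$. Applying $C$ and Lemma \ref{LD}(2), we see that it is equivalent to $Ch\in\cD$, which is (5) by \eqref{co2}. Next, (5) implies (1) by \eqref{co2} and Lemma \ref{LD}. Clearly (1) implies (2). By the Banach--Steinhaus theorem, (1) also makes $f\mapsto(A_{\ol h}f)^{(N)}(\zeta)$ a bounded functional, which gives (4).

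It remains to derive (5) from each of (2) and (4). It is enough to find $x\in K_I$ with
\begin{equation}\label{eqx}
(\Id-\ol\zeta A_z)^{N+1}x=A_z^Nh .
\end{equation}
Indeed, applying $C$ to \eqref{eqx} gives $S^{*N}Ch\in\cD$, and hence $Ch\in\cD$.

Under (2), the vectors $x_\lambda$ are bounded along the given sequence. By \eqref{res}, any weak cluster point solves \eqref{eqx}. Under (4), put
\[
x=\frac1{N!}\sum_n\ol{(A_{\ol h}e_n)^{(N)}(\zeta)}\,e_n .
\]
Then $\langle f,x_\lambda\rangle\to\langle f,x\rangle$ for every $f\in\cE$ as $\lambda\to\zeta$ radially. Since $\cE$ is $S^*$-invariant, the same holds with $S^{*j}f$ in place of $f$. Expanding the power, we obtain
\[
\langle f,A_z^Nh\rangle=\langle(\Id-\lambda S^*)^{N+1}f,x_\lambda\rangle
\longrightarrow\langle(\Id-\zeta S^*)^{N+1}f,x\rangle .
\]
As $\cE$ is dense, \eqref{eqx} follows.
\end{proof}

\begin{remark}
The invariance of $\cE$ cannot be dropped. Suppose that (1) fails. Then $f\mapsto(A_{\ol h}f)^{(N)}(\zeta)$ is unbounded on $\cE$, so its kernel is dense in $K_I$. This kernel contains an orthonormal basis of $K_I$, and for that basis every term in (4) is zero. Thus the criterion considered in \cite[Section 6]{HR12} is false for arbitrary bases, even when all the boundary values exist.
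\end{remark}

\begin{proof}[Proof of Theorem \ref{T2}]
Fix an adapted basis and put $g=CS^*\psi$. We have
\[
\psi\,Q_\lambda I=I\,Q_\lambda\psi+\psi(\lambda)Q_\lambda I-I(\lambda)Q_\lambda\psi,
\]
and the first term on the right is orthogonal to $K_I$. Note also that $zCh=I\ol h$. So \eqref{two} and \eqref{co2} give
\begin{equation}\label{L}
(A_\vp f)(\lambda)=\big\langle Q_\lambda(I\ol h)+\psi(\lambda)Q_\lambda I-I(\lambda)Q_\lambda\psi,\ Cf\big\rangle .
\end{equation}
Here $\langle Q_\lambda I,Cf\rangle=f(\lambda)$. Since $Q_\lambda\psi=Q_\lambda(zCg)$, we also have $\langle Q_\lambda\psi,Cf\rangle=(A_{\ol g}f)(\lambda)$. Thus
\begin{equation}\label{split}
A_\vp f=A_{\ol h}f+\psi f-I\,A_{\ol g}f .
\end{equation}

\emph{Step 1: condition} (a). For $f\in\cE$, the functions $f$, $A_{\ol h}f$ and $A_{\ol g}f$ have $N$-jets. So (a) implies that $A_\vp f$ has one.

For the converse, we claim that $f\mapsto f(\zeta)$ and $f\mapsto(A_{\ol g}f)(\zeta)$ are linearly independent functionals on $\cE$. If $u\in K_I$ and $(A_{\ol u}f)(\zeta)=0$ for all $f\in\cE$, then the derivation of \eqref{eqx}, in order zero and with $x=0$, gives $u=0$. A linear dependence would therefore force $g\in\mathbb Ck^I_0$, that is, $S^*\psi\in\mathbb CS^*I$. Then $\psi=c_1+c_2I$, so $\psi=P_I\psi=c_1k_0^I$, which is excluded. This proves the claim.

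Choose $f_1,f_2\in\cE$ such that $f_1A_{\ol g}f_2-f_2A_{\ol g}f_1$ has a non-zero limit at $\zeta$. Suppose that $A_\vp f_1$ and $A_\vp f_2$ have $N$-jets. Solving the two equations \eqref{split} for $\psi$ and $I$ by Cramer's rule gives (a).

\emph{Step 2: condition} (b). Assume (a), and let $G=I\ol h+qI-p\psi$. By the rule $Q_\lambda(uv)=u(\lambda)Q_\lambda v+vQ_\lambda u$, the vector paired with $Cf$ in \eqref{L} equals
\[
Q_\lambda G+R_\lambda+\psi\,Q_\lambda p-I\,Q_\lambda q .
\]
Each of the three terms of $G$ lies in $K_{z^{N+1}I}=K_{z^{N+1}}\oplus z^{N+1}K_I$. Hence $G=s+z^{N+1}Cu$ for a polynomial $s$ and some $u\in K_I$. By Lemma \ref{LD}, (b) is equivalent to $Cu\in\cD$. Moreover
\[
Q_\lambda G=\lambda^NQ_\lambda(zCu)+zCu\,Q_\lambda(z^N)+Q_\lambda s .
\]
Consequently
\begin{equation}\label{three}
(A_\vp f)(\lambda)=\lambda^N(A_{\ol u}f)(\lambda)+\langle R_\lambda,Cf\rangle+\langle E_\lambda,Cf\rangle,
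\end{equation}
where $E_\lambda$ is a polynomial in $\lambda$ with coefficients in $H^2$. For $f\in\cE$,
\begin{equation}\label{small}
\langle R_\lambda,Cf\rangle=(\psi-q)(\lambda)f(\lambda)-(I-p)(\lambda)(A_{\ol g}f)(\lambda)=o(|\lambda-\zeta|^N).
\end{equation}
So the middle term of \eqref{three} contributes nothing to \eqref{series}. The contribution of the last term is square summable, by Bessel's inequality. By the Leibniz rule, \eqref{series} is therefore equivalent to the same condition with $A_{\ol u}$ in place of $A_\vp$. By Theorem \ref{T1}, this means that $Cu\in\cD$.

\emph{Step 3: condition} (c). If every $A_\vp f$ has an $N$-jet, then Step 1 gives (a), and the Banach--Steinhaus theorem gives \eqref{series} and hence (b). So in both directions we may assume (a) and (b). The first and last terms of \eqref{three} then have $N$-jets for all $f\in K_I$, and only the middle term is in question.

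If (c) holds, \eqref{small} extends by density to all $f\in K_I$, and we are done. Conversely, suppose that $\langle R_\lambda,Cf\rangle$ has an $N$-jet for every $f$. Its Taylor coefficients are bounded functionals of $f$, by Banach--Steinhaus, and they vanish on $\cE$. Hence $\langle R_\lambda,Cf\rangle=o(|\lambda-\zeta|^N)$ for all $f\in K_I$. Since $R_\lambda\in K_I$, uniform boundedness yields (c).
\end{proof}

We turn to the estimate behind Theorem \ref{T3}.

\begin{theorem}\label{est}
Fix $\eps\in(0,1)$ and let $g\in H^2$, $g\not\equiv0$.
\begin{enumerate}
\item $\|P_Ig\|\lesssim\|M_Ig\|$ for all inner $I$, with a constant depending only on $\eps$.
\item There is a constant $K$ such that $\|M_Ig\|\le K\|P_Ig\|$ for all inner $I$ if and only if $g$ is outer and $\log|g|\in\BMO$. In that case $K$ can be chosen to depend only on $\eps$ and an upper bound for the $\BMO$ seminorm of $\log|g|$.
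\end{enumerate}
\end{theorem}

\begin{proof}
(1) Take $\chi$ from (F1) and let $f\in K_I$. Then $gf\in H^1$, and $\chi/I$ is bounded and smooth, with radial limits $1/I$ almost everywhere. By Green's formula,
\[
\langle g,Cf\rangle=\frac1{2\pi i}\int_\T\frac{gf}{I}\,dz
=\lim_{r\to1}\frac1\pi\int_{|z|<r}\frac{gf}{I}\,\ol\partial\chi\,dA .
\]
The gradient of $\chi$ vanishes unless $\eps'\le|I|<\eps$. By (F2) and the non-tangential maximal theorem,
\[
|\langle g,Cf\rangle|\lesssim\int_\T M_Ig(\xi)\,\sup_{\Gamma(\xi)}|f|\,dm(\xi)\lesssim\|M_Ig\|\,\|f\| .
\]
Taking the supremum over unit vectors $f$ proves (1).

(2) Suppose that $g$ is outer and $b=\log|g|\in\BMO$. Let $f=P_Ig$. We shall prove that
\begin{equation}\label{point}
|g(z)|\lesssim\Po[|f|](z)\qquad\text{whenever }|I(z)|<\eps .
\end{equation}
The maximal theorem then gives the required bound.

Write $g=f+Iu$ with $u\in H^2$. Since $g$ is outer, $F=f/g$ and $v=u/g$ belong to the Smirnov class, and $1=F+Iv$. Fix $z$ with $|I(z)|<\eps$, and put
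\[
X=\exp\Po[\log(1+|F|)](z).
\]
On $\T$ we have $|v|\le1+|F|$, so $|v(z)|\le X$. Jensen's inequality, applied to the increasing convex function $t\mapsto\log(1+e^t)$, gives $1+|F(z)|\le X$. Thus $1\le X-1+\eps X$, and so
\[
\Po[\log(1+|F|)](z)\ge c:=\log\frac2{1+\eps}>0 .
\]
For $x\ge0$, real $y$ and $T>0$, we have
\[
\log(1+xe^y)\le xe^T+(y-T)_+\le xe^T+\frac{y^2}{4T}.
\]
Use this with $x=|f|/|g(z)|$ and $y=\log|g(z)|-b=\Po[b](z)-b$. By (F3), $\Po[y^2](z)\le B$, where $B>0$ depends only on the bound for the seminorm of $b$. Hence
\[
c\le e^T\,\frac{\Po[|f|](z)}{|g(z)|}+\frac{B}{4T}.
\]
The choice $T=B/(2c)$ gives \eqref{point}.

Conversely, suppose that $K$ exists. If $g$ had a non-constant inner factor, we could take it for $I$ and obtain $P_Ig=0$ while $\|M_Ig\|>0$. So $g$ is outer.

Fix $w\in\D$ and let $\kappa=(1-|w|^2)k_w$. This function is outer, with $\kappa(w)=1$, $|\kappa|\le2$ and $\|\kappa\|^2=1-|w|^2$. For $0<\delta<1$ and $\beta\in\T$, let $I_\beta$ be the inner factor of $g-\beta\delta g(w)\kappa$. Then
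\[
\|P_{I_\beta}g\|\le\delta|g(w)|(1-|w|^2)^{1/2}.
\]
If $|I_\beta(w)|<\eps$, then $M_{I_\beta}g\ge|g(w)|$ on the shadow of $w$. We can therefore fix $\delta$, depending only on $K$, so small that $|I_\beta(w)|\ge\eps$ for all $w$ and $\beta$. This means that
\[
\Po\big[\log|g-\beta\delta g(w)\kappa|\big](w)\le\log|(1-\beta\delta)g(w)|+\log\frac1\eps .
\]
Average over $\beta$, using $\int_\T\log|x-\beta y|\,dm(\beta)=\log\max(|x|,|y|)$, and subtract $\Po[b](w)=\log|g(w)|$. We get
\[
\Po\big[(\log|\delta g(w)\kappa|-b)_+\big](w)\le\log\frac1\eps .
\]
Since $\Po[\log|\kappa|](w)=0$ and $|\kappa|\le2$, we have $\Po[(\log|\kappa|)_-](w)\le\log2$. It follows that
\[
\Po\big[|b-\Po[b](w)|\big](w)=2\,\Po\big[(\Po[b](w)-b)_+\big](w)\le2\log\frac2{\eps\delta}.
\]
By (F3), $b\in\BMO$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
For $0<r<1$ let $g_r=h/(1-r\ol\zeta z)^{N+1}$, and let $g=h/(1-\ol\zeta z)^{N+1}$. We use the inequality $|1-\ol\zeta z|\le2|1-r\ol\zeta z|$, valid for $|z|\le1$.

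Condition (3) of Theorem \ref{T1} is equivalent to $\sup_r\|P_Ig_r\|<\infty$. Indeed, if $h=(z-\zeta)^{N+1}u+Iv$, then $\|P_Ig_r\|\le2^{N+1}\|u\|$. In the other direction, a weak cluster point $x$ of $P_Ig_r$ as $r\to1$ satisfies $(\Id-\ol\zeta A_z)^{N+1}x=P_Ih$.

Since $|g_r|\le2^{N+1}|g|$, sufficiency of \eqref{level} follows from Theorem \ref{est}(1). Now let $h$ be outer with $\log|h|\in\BMO$. The functions $\log|1-r\ol\zeta z|$ have uniformly bounded harmonic conjugates, so the $\BMO$ seminorms of $\log|g_r|$ are uniformly bounded. Theorem \ref{est}(2) gives $\|M_Ig_r\|\lesssim\|P_Ig_r\|$ uniformly in $r$. Since $M_Ig\le\liminf_{r\to1}M_Ig_r$, Fatou's lemma completes the proof.
\end{proof}

\section{Some examples}\label{S4}

For $N=0$, Hartmann and Ross proved that the sum in the next corollary is the right criterion when $I$ is an interpolating Blaschke product. They also showed that it can fail for a union of two interpolating sequences \cite[Section 4]{HR12}. That failure does not occur for the symbols of Theorem \ref{T3}.

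\begin{corollary}
Let $I$ be a finite product of interpolating Blaschke products, and let $h\in H^2$ be outer with $\log|h|\in\BMO$. Every function in $\Rng A_{\ol h}$ has an $N$-jet at $\zeta$ if and only if
\begin{equation}\label{sum}
\sum_n(1-|\lambda_n|^2)\frac{|h(\lambda_n)|^2}{|\zeta-\lambda_n|^{2N+2}}<\infty .
\end{equation}
\end{corollary}

\begin{proof}
The measure $\sum(1-|\lambda_n|^2)\delta_{\lambda_n}$ is a Carleson measure, so necessity follows from Theorem \ref{T1}(3). For small $\eps$, the set $\{|I|<\eps\}$ is covered by the pseudo-hyperbolic disks of radius $1/2$ centered at the $\lambda_n$. Let $g=h/(\zeta-z)^{N+1}$. Since $\log|g|$ is the Poisson integral of a $\BMO$ function, $|g|\asymp|g(\lambda_n)|$ on the $n$-th disk. The shadow of that disk has measure $\lesssim1-|\lambda_n|$. So \eqref{sum} implies \eqref{level}.
\end{proof}

Now let $I$ be arbitrary, and suppose that $h\in H^2$ satisfies
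\begin{equation}\label{radial}
|h(z)|\asymp\omega(|\zeta-z|),\qquad z\in\D,
\end{equation}
where $\omega>0$ and $\omega(s)\asymp\omega(t)$ for $s\le t\le2s$. Put $\nu=\sum(1-|\lambda_n|^2)\delta_{\lambda_n}+2\mu$. For $j\ge0$ define
\[
z_j=(1-2^{-j})\zeta,\qquad \Delta_j=\{z\in\ol\D:2^{-j}<|z-\zeta|\le2^{1-j}\}.
\]
Call $j$ \emph{regular} if $|I(z_j)|\ge1/2$. Set $\theta_j=2^j\nu(\Delta_j)$ if $j$ is regular, and $\theta_j=1$ otherwise. We obtain a test of Wiener type.

\begin{proposition}\label{wiener}
Under \eqref{radial}, every function in $\Rng A_{\ol h}$ has an $N$-jet at $\zeta$ if and only if
\[
\sum_{j\ge0}2^{(2N+1)j}\,\omega(2^{-j})^2\,\theta_j<\infty .
\]
\end{proposition}

\begin{proof}
The function $h$ is outer, because $(\zeta-z)^M/h$ is bounded for large $M$. Up to a bounded term, $\log|h|$ is a Lipschitz function of $\log|\zeta-z|$, so it belongs to $\BMO$. Thus Theorem \ref{T3} applies, with any $\eps$. Let $g=h/(\zeta-z)^{N+1}$ and $W_j=2^{(2N+2)j}\omega(2^{-j})^2$. Then $|g|^2\asymp W_j$ on $\Delta_j\cap\D$, we have $W_j\asymp W_{j+1}$, and our series is $\sum2^{-j}W_j\theta_j$.

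For an inner divisor $U$ of $I$, let $\nu_U$ be the corresponding part of $\nu$ and put
\[
V_U(z)=\int\frac{1-|z|^2}{|1-\ol wz|^2}\,d\nu_U(w).
\]
The canonical factorization gives
\begin{equation}\label{V}
1-|U|^2\le V_U\le\log|U|^{-2}.
\end{equation}
It also gives $\log|U(z)|^{-2}\lesssim V_U(z)$ when $z$ is at pseudo-hyperbolic distance at least $1/3$ from the zeros of $U$. Let $\Sigma(U)$ be the shadow of $\{|U|<1/2\}$. Theorem \ref{est}, applied to the constant function $1$, shows that
\begin{equation}\label{shadow}
m(\Sigma(U))\asymp\|P_U1\|^2=1-|U(0)|^2\asymp\min(1,\nu_U(\ol\D)).
\end{equation}
From $|1-\ol wz|\le|w-\zeta|+|z-\zeta|$ we get
\begin{equation}\label{tau}
\tfrac19\,2^j\nu(\Delta_j)\le\tau_j:=\int\frac{2^{-j}\,d\nu(w)}{(2^{-j}+|w-\zeta|)^2}\le V_I(z_j).
\end{equation}
For regular $j$ the right side is at most $\log4$. In particular, the $\theta_j$ are bounded. Let $\Delta_j^*=\bigcup_{|k-j|\le1}\Delta_k$, and let $I_j$ and $I_j^*$ be the divisors of $I$ corresponding to $\nu|\Delta_j$ and $\nu|\Delta_j^*$.

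\emph{Sufficiency.} If $z\in\Delta_j\cap\D$ and $w\in\ol\D\setminus\Delta_j^*$, then
\[
\tfrac13(|z-\zeta|+|w-\zeta|)\le|z-w|\le|1-\ol wz|\le|z-\zeta|+|w-\zeta| .
\]
Hence $\log|I/I_j^*|^{-2}\lesssim\tau_j$ on $\Delta_j\cap\D$. So there is an absolute constant $\eps>0$ such that, for regular $j$,
\[
\Delta_j\cap\{|I|<\eps\}\subset\{|I_j^*|<1/2\}.
\]
We claim that for every $j$ the shadow of the left side has measure $\lesssim\sum_{|k-j|\le1}2^{-k}\theta_k$. If all the indices $k$ in this sum are regular, the claim follows from \eqref{shadow}. Otherwise it holds because the shadow of $\Delta_j\cap\D$ has measure $\lesssim2^{-j}$. Summing over $j$ gives $\|M_Ig\|^2\lesssim\sum2^{-j}W_j\theta_j$.

\emph{Necessity.} Let $c=1/100$ and $\eps=e^{-c/20}$. The sets $\Delta_j^*$ have bounded overlap. It therefore suffices to find sets $E_j\subset\T\cap\Delta_j^*$ with $m(E_j)\gtrsim2^{-j}\theta_j$ on which $(M_Ig)^2\gtrsim W_j$.

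If $\theta_j\ge c$, then $|I(z_j)|<\eps$, either because $j$ is not regular or by \eqref{V} and \eqref{tau}. We take $E_j=\T\cap\Delta_{j+1}$, which lies in the shadow of $z_j$.

If $\theta_j<c$, then $\nu(\Delta_j)=2^{-j}\theta_j$, and we take $E_j=\Sigma(I_j)$. Its measure is large enough by \eqref{shadow}. Suppose that $|I_j(z)|<1/2$. Then $V_{I_j}(z)>3/4$. Since $1-|z|^2\le2|1-\ol wz|$, some $w\in\Delta_j$ satisfies
\[
|1-\ol wz|\le3\nu(\Delta_j)\le3c\,2^{-j}.
\]
Both $|z-w|$ and $1-|z|$ are at most $|1-\ol wz|$, so $z$ and its shadow lie in $\Delta_j^*$. As $|I(z)|\le|I_j(z)|<\eps$, the set $E_j$ has the required properties.
\end{proof}

\begin{corollary}\label{frac}
Assume \eqref{radial} with $\omega(t)^2\gtrsim t^{2N+1}$. Every function in $\Rng A_{\ol h}$ has an $N$-jet at $\zeta$ if and only if
\[
\int_{\ol\D}\frac{\omega(|\zeta-w|)^2}{|\zeta-w|^{2N+2}}\,d\nu(w)<\infty,
\]
where the integrand is $+\infty$ at $w=\zeta$.
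\end{corollary}

\begin{proof}
If the series in Proposition \ref{wiener} converges, all large $j$ are regular, and in particular $\nu(\{\zeta\})=0$. If the integral converges, then $\int|\zeta-w|^{-1}d\nu<\infty$. Dominated convergence then gives $V_I(z_j)\to0$, and again all large $j$ are regular. In both cases the series and the integral converge or diverge together.
\end{proof}

\begin{example}
Let $h=(1-\ol\zeta z)^\alpha$. If $\alpha>N+\frac12$, then $N$-jets exist for every $I$, by Theorem \ref{T1}(3). If $-\frac12<\alpha\le N+\frac12$, they exist if and only if
\[
\sum_n\frac{1-|\lambda_n|^2}{|\zeta-\lambda_n|^{2N+2-2\alpha}}+\int_\T\frac{d\mu(\xi)}{|\zeta-\xi|^{2N+2-2\alpha}}<\infty .
\]
This is the Ahern--Clark condition for $\alpha=0$, and Frostman's condition for $\alpha=N+\frac12$. Conditions of the same form occur in Cohn's study of $H^p$ model spaces \cite{Co86}.
\end{example}

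\begin{example}
The lower bound on $\omega$ in Corollary \ref{frac} cannot be weakened by a logarithm. Take $\zeta=1$, $N=0$ and
\[
h^2=\frac{1-z}{\log(e^2/(1-z))}.
\]
Let $I$ be the Blaschke product with a zero of multiplicity $2^k$ at $1-2^{-2^k}$ for each $k\ge1$. Then $V_I(z_j)\le4\sum_k2^{k-|j-2^k|}$. So $\theta_j=0$ unless $|j-2^k|\le2k+3$ for some $k$. The series of Proposition \ref{wiener} is comparable to $\sum\theta_j/(j+1)\lesssim\sum k2^{-k}$, so the boundary limits exist. Yet each $k$ contributes an amount comparable to $1$ to the integral in Corollary \ref{frac}.
\end{example}

\begin{example}
Theorem \ref{HR} fails for analytic symbols. Take $\zeta=1$, $N=0$ and $\vp=(1-z)^\alpha$ with $\alpha>0$. Let $I$ be the Blaschke product with zeros $1-n^{-2}$, $n\ge2$. By \eqref{V}, $I$ decays faster than any power of $|1-\lambda|$ in Stolz angles. Since $A_\vp f-\vp f\in IH^2$, this difference tends to $0$ non-tangentially. Hence $(A_\vp\gamma_n)(1)=0$ for all $n$.

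On the other hand, $\|k^I_\lambda\|\asymp|1-\lambda|^{-1/2}$ in Stolz angles, and each $f\in H^2$ is $o(|1-\lambda|^{-1/2})$ there. So all functions in $\Rng A_\vp$ have finite limits at $1$ if and only if $\alpha\ge\frac12$. For $A_{\ol\vp}$ the condition is $\alpha>\frac12$, by Proposition \ref{wiener}.
\end{example}

\section{The series criterion for general symbols}\label{S5}

In this section $N=0$ and $\{e_n\}$ is an adapted basis. We say that $A_\vp$ \emph{passes the series test} if all the limits $(A_\vp e_n)(\zeta)$ exist and are square summable. This is always necessary for the functions in $\Rng A_\vp$ to have finite limits at $\zeta$.

\begin{theorem}
The following are equivalent:
\begin{enumerate}
\item The series test is sufficient for every $\vp\in L^2$.
\item It is sufficient for every bounded $A_\vp$.
\item Either $I$ has no non-tangential limit at $\zeta$, or $I$ has an angular derivative there in the sense of Carath\'eodory.
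\end{enumerate}
\end{theorem}

\begin{proof}
If $I$ has no limit at $\zeta$, then by Theorem \ref{T2} only co-analytic operators pass the test, and Theorem \ref{T1} applies to them. If $I$ has an angular derivative, then in each Stolz angle $\|Q_\lambda I\|=\|k_\lambda^I\|$ is bounded and $I(\lambda)-I(\zeta)=O(1-|\lambda|)$. As $\|Q_\lambda\psi\|\le\|\psi\|/(1-|\lambda|)$, condition (c) of Theorem \ref{T2} follows from (a). Thus (3) implies (1), and (1) clearly implies (2).

Suppose now that (2) holds and (3) fails. We may take $\zeta=1$. Then $I$ has a limit $\eta$ at $1$, and $(1-|I(t)|)/(1-t)\to\infty$ as $t\to1^-$ by the Julia--Carath\'eodory theorem.

Let $\psi\in K_I$ have a non-tangential limit $\psi(1)$. Put $g=CS^*\psi$, and let $A^\psi$ be the operator with symbol $\psi-\psi(1)+\eta\ol g$. By \eqref{split},
\[
A^\psi f=(\psi-\psi(1))f-(I-\eta)A_{\ol g}f,\qquad A_{\ol g}f=P_+(\ol I\psi f).
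\]
Equivalently, $(A^\psi f)(\lambda)=\langle R_\lambda(\psi),Cf\rangle$, where $R_\lambda(\psi)$ is the function in Theorem \ref{T2}(c). We have $(A^\psi e_n)(1)=0$ for all $n$, so $A^\psi$ passes the test.

Let $X$ be the space of those $\psi$ for which $A^\psi$ is bounded. It is a Fr\'echet space under the seminorms $\|\psi\|$, $\|A^\psi\|$ and the suprema of $|\psi|$ over Stolz angles at $1$. By (2), $\sup_{0\le r<1}\|R_r(\psi)\|<\infty$ for each $\psi\in X$. By Banach--Steinhaus, this bound is uniform on bounded subsets of $X$.

For $0<t<1$ put $d=1-\ol{I(t)}\eta$ and $\psi_t=(1-t)k^I_t/d$, so that $\psi_t(1)=1$. Since $|d|\ge1-|I(t)|$ and $|\eta|\le1$, we have
\begin{equation}\label{kt}
\|k^I_t\|^2\le\frac{2|d|}{1-t},\qquad\|(I-\eta)k_t\|^2\le\frac{2|d|}{1-t}.
\end{equation}
In particular $\|\psi_t\|^2\le2(1-t)/(1-|I(t)|)\to0$. Using $P_+(\ol Ik_tf)=t\,\ol{(Cf)(t)}\,k_t$, we compute
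\[
A^{\psi_t}f=((1-t)k_t-1)f-\frac{t(1-t)}d\,\ol{(Cf)(t)}\,(I-\eta)k_t .
\]
So $\|A^{\psi_t}\|\le4$ by \eqref{kt}. Finally,
\begin{equation}\label{pt}
|\psi_t(z)|\le1+\frac{1-t}{|1-tz|}\cdot\frac{|\eta-I(z)|}{|d|}.
\end{equation}
If $|\eta|<1$, this is uniformly bounded. If $|\eta|=1$, the function $v=1-\ol\eta I$ has positive real part and tends to $0$ along the radius, and $|d|=|v(t)|$. We let $t\to1$ through a sequence of points at which $|v(t)|=\max_{t\le r<1}|v(r)|$. The Schwarz--Pick lemma gives $|v(z)|\lesssim|v(|z|)|$ in each Stolz angle, and
\[
|v(r)|\le2\,\frac{1-r}{1-t}\,|v(t)|,\qquad 0\le r\le t .
\]
Since $|1-tz|\ge\max(1-t,1-|z|)$, the right side of \eqref{pt} is again uniformly bounded in each Stolz angle.

We have found a bounded sequence $\psi_t$ in $X$ with $\psi_t(1)=1$ and $\|\psi_t\|\to0$. For each fixed $r$ it follows that $R_r(\psi_t)\to-Q_rI$. Therefore $\|k^I_r\|=\|Q_rI\|$ is bounded in $r$, and $I$ has an angular derivative at $1$. This is a contradiction.
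\end{proof}

\section{Open questions}

Theorems \ref{T1} and \ref{T2} apply to all symbols, but we have proved the necessity of the level set condition \eqref{level} only for outer $h$ with $\log|h|\in\BMO$. Theorem \ref{est} shows that the underlying norm estimate goes no further. It does not rule out that \eqref{level} is necessary, at one fixed point $\zeta$, for a larger class of symbols. What is that class?

Section \ref{S5} deals only with $N=0$. For $N\ge1$ we have not determined the inner functions for which condition (c) of Theorem \ref{T2} is always a consequence of (a) and (b).

Finally, for an unbounded operator our range \eqref{defA} is the image of all of $K_I$. Our conditions are therefore sufficient for the smaller range of the closed operator on its natural domain. We have not characterized the existence of boundary values in that smaller range.

\end{document}
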